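\documentclass[reprint, amsmath, amssymb, aps]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Event-Driven Parallel iQCC Dresses the Hamiltonian at Square-Root Cost in the Number of Entanglers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parallel implementations of the iterative qubit coupled cluster (iQCC) method need order $MT$ operations to dress an $M$-term Hamiltonian with $T$ entanglers. Recent Pauli-propagation methods have the same worst case, because they visit every term that anticommutes with an entangler. We give a deterministic algorithm that returns exactly the same truncated Hamiltonian while omitting most of these visits. Consider a Jordan--Wigner molecular Hamiltonian and distinct excitations of bounded rank whose squared amplitudes have a bounded sum. Up to polylogarithmic factors, both work and communication are then $\sqrt{M(M+B)T}$, where $B$ counts generated terms that are new and at least half the cutoff. The work also includes one pass over the Hamiltonian per iteration and the preparation of the entanglers. For $B$ of order $M$, the cost falls from $MT$ to $M\sqrt T$, with at most $3M$ terms stored. We prove that this rate is optimal, up to polylogarithmic factors, among algorithms that combine coefficients pair by pair. The results are asymptotic theorems, and no numerical calculations are reported.
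\end{abstract}

\maketitle

\section{Introduction}

A quantum computer is useful for electronic structure only where it outperforms the best classical algorithm, including classical versions of its own algorithms. The iterative qubit coupled cluster (iQCC) method is one such competitor \cite{qcc,iqcc}. It selects Pauli entanglers by their energy gradients and absorbs them into the Hamiltonian, a step called dressing. Hosseini Jenab, Henderson and Genin distributed this step over GPUs and treated ruthenium catalysts on more than 100 qubits, with up to $10^9$ Hamiltonian terms \cite{par}. Their bit-wise partitioning makes communication pairwise, and their sortless dressing takes $\mathcal O(M)$ time per entangler for $M$ terms. Their final optimization involves millions of entanglers. At one pass each, absorbing $10^6$ entanglers into $10^9$ terms would take $10^{15}$ term visits.

The same operation underlies Pauli propagation \cite{begusic}, where it has since been improved in several ways. Orfi \emph{et al.} \cite{orfi} and Miller \cite{miller} generalized bit-wise partitioning to linear hash functions and reached about $10^{11}$ terms. Rudolph \emph{et al.} reduced memory by resampling \cite{rudolph}. The closest result to ours is Miller's anticommutation index, which retrieves the terms that anticommute with a gate without testing the rest \cite{miller}. For local gates and low-degree terms spread evenly over $n$ sites, it costs $\mathcal O(M/n)$ per gate. Its worst case remains $\mathcal O(M)$. That case arises naturally for iQCC, where a qubit entangler can anticommute with a constant fraction of the Jordan--Wigner terms.

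Two effects seem to force a visit to every anticommuting term. The term is multiplied by a cosine. It also generates a second term, which cannot simply be dropped when it is small, because it may add to a word already in the Hamiltonian. Finding out whether it does costs a lookup and often a message.

In this work we avoid both effects without changing the answer. A selection rule makes one word of each possible pair responsible for the lookup, and gives each word this duty for only about $\sqrt T$ of the $T$ entanglers. The cosines are deferred and recovered from a table when needed. We bound the work and communication of the resulting algorithm, show that its overhead is polylogarithmic for molecular Hamiltonians with square-summable amplitudes, and prove a nearly matching lower bound.

Several ingredients are adapted from other fields. The selection rule is an online, weighted form of the degree ordering used to list triangles \cite{chiba}. The table is a range tree \cite{bentley}. Deferred updates are familiar from sparse learning \cite{langford}, and heat-bath configuration interaction skips contributions below a threshold \cite{holmes}. Cha and Lee used tables of subsets to count anticommuting pairs \cite{cha}. Miller also halved the exponent of the cost of \emph{selecting} gates from a pool \cite{miller}, whereas our bound concerns applying them.

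\section{Methods}

\subsection{Theoretical Framework of Truncated Dressing}

We label Pauli words $\hat P_v$ on $n$ qubits by vectors $v\in\mathbb F_2^{2n}$, so that $\hat P_v\hat P_g\propto\hat P_{v+g}$. The flip set $F(v)$ consists of the qubits carrying $\hat X$ or $\hat Y$. Step $t$ conjugates $\hat H=\sum_v c_v\hat P_v$ by $\exp(-i\tau_t\hat P_{g_t}/2)$ and then applies a cutoff $\eps>0$. Words that commute with $g_t$ are unchanged. For the others,
\begin{equation}
c_v^{(t)}=\Big[c_v^{(t-1)}\cos\tau_t+\sigma_t(v)\,c_{v+g_t}^{(t-1)}\sin\tau_t\Big]_\eps .
\label{eq:step}
\end{equation}
The sign is defined by $i\hat P_{g_t}\hat P_{v+g_t}=\sigma_t(v)\hat P_v$. The bracket $[x]_\eps$ equals $x$ if $|x|\ge\eps$ and zero otherwise. Evaluating Eq.~\eqref{eq:step} for all words at every step will be called \emph{direct dressing}.

Let $S_t$ be the set of \emph{retained} words, those with $c^{(t)}_v\ne0$. The initial coefficients are assumed to satisfy the cutoff. Their Euclidean norm is denoted $\|c\|$, and no step increases it. We call $v+g_t$ the \emph{partner} of $v$. A \emph{merge} occurs when $v$ anticommutes with $g_t$ and both partners are retained. A \emph{birth} is the appearance of a word in $S_t\setminus S_{t-1}$.

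The $T$ steps are grouped into $I$ iterations. At the start of each iteration its entanglers and amplitudes are chosen from the current Hamiltonian, by any rule. Further terms may be deleted between iterations, for example to enforce a term limit.

A word \emph{has $k$ marks} if there is a set of at most $k$ qubits, containing its flip set, whose removal leaves intervals on each of which the word is all $\hat I$ or all $\hat Z$. A word of weight $k$ has $k$ marks. A Jordan--Wigner Majorana operator has one, and the marks of two factors together serve as marks of their product. Hence all terms of a two-body Hamiltonian have four marks. So do double-excitation entanglers, with or without their $\hat Z$ strings.

We use the following parameters.
\begin{itemize}
\item $M$ is an upper bound on all $|S_t|$.
\item Each entangler is given with at most $w$ marks and has a nonempty flip set $F_t=F(g_t)$. We treat $w$ as a constant.
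\item Each retained word has $k$ marks, where $k\ge w$.
\item No flip set occurs more than $\mu$ times among the $F_t$.
\item $\Theta=\sum_t\sin^2\tau_t$.
\item $B$ counts the pairs $(t,v)$ for which $v$ anticommutes with $g_t$, its partner is not in $S_{t-1}$, and $|c_v^{(t-1)}\sin\tau_t|\ge\eps/2$.
\end{itemize}
Thus $B$ includes all births, as well as the generated terms that miss the cutoff by at most a factor of two. Counting large coefficients at each step gives
\begin{equation}
B\le\min\{MT,\;4\Theta\|c\|^2/\eps^2\}.
\label{eq:B}
\end{equation}
The algorithm takes the bounds $M$ and $k$ as inputs. It does not need $B$, $\mu$ or $T$ in advance.

\subsection{Parallelization Strategy}

Each word is owned by one of $N_p\le M$ nodes. Any assignment is allowed, including those of Refs.~\cite{par,orfi,miller}. We divide the steps into \emph{epochs}. An epoch ends after the first step at which its number of births reaches $M$.

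Multiplication by $g_t$ toggles the flips in $F_t$. Therefore $F(v)\cap F_t$ and $F(v+g_t)\cap F_t$ split $F_t$ into two complementary parts. We select one part of every possible split, as follows. Let $u=|F_t|$, and let $\nu_u(A)$ count the steps $s\le t$ of the current epoch with $|F_s|=u$ and $A\subseteq F_s$. For each unordered split $\{A,A'\}$ of $F_t$, including $\{\emptyset,F_t\}$, select the part with the smaller score
\begin{equation}
\binom{k}{|A|}\,\nu_u(A),
\label{eq:score}
\end{equation}
breaking ties arbitrarily. A word is \emph{on duty} at step $t$ if its flip set contains a part selected at that step. Define
\begin{equation}
\Delta=\sum_{u=1}^{w}2^{u+1}\binom{2k}{u}=\mathcal O(k^w).
\end{equation}

\begin{lemma}\label{lem:duty}
At every step, at least one of any two partners is on duty. In an epoch of $T'$ steps, each word with at most $k$ flips is on duty at most $\sqrt{\mu\Delta T'}$ times.
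\end{lemma}

The proof is in Appendix~\ref{app:duty}. The rule uses neither the coefficients nor future entanglers, so every node can evaluate it locally.

\subsection{Deferred Damping}

We process each iteration in \emph{batches} of at most $\lceil M/N_p\rceil$ consecutive steps. A batch is closed early if its epoch ends. A word is stored as a record $(v,a,s)$, meaning that its coefficient was $a\neq0$ after step $s$. \emph{Reading} the record at time $t$ returns
\begin{equation}
[a\Lambda_v(s,t)]_\eps,\qquad
\Lambda_v(s,t)=\prod_{\substack{s<t'\le t\\ \{\hat P_v,\hat P_{g_{t'}}\}=0}}\cos\tau_{t'} .
\label{eq:read}
\end{equation}
A word without a record reads as zero.

Each record also has one \emph{alarm}. This is the first step $t>s$ of the batch, if there is one, at which either
\begin{enumerate}
\item[(i)] $v$ is on duty, or
\item[(ii)] $v$ anticommutes with $g_t$ and $|a\sin\tau_t|\ge\eps$.
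\end{enumerate}
Records with the same alarm are kept in a linked list. Appendix~\ref{app:table} shows how to read a record and compute its alarm without running through the batch.

\subsection{Computational Workflow}

At the start of a batch, each node applies the selection rule to the batch, builds its tables, and sets the alarms of its records. Step $t$ then has three stages, in which all reads are at time $t-1$.
\begin{enumerate}
\item Read the records whose alarm is $t$. Each of these words that is retained, on duty, and anticommutes with $g_t$ sends its coefficient to its partner.
\item Read the words that received a message. Consider each word read so far that is retained, is not on duty, and anticommutes with $g_t$. It sends its coefficient to its partner if it received a message or if $|c_v^{(t-1)}\sin\tau_t|\ge\eps$.
\item Read any further recipients. Each anticommuting word read in this step evaluates Eq.~\eqref{eq:step}, using zero for a coefficient it did not receive. Commuting words keep the value read. Each word read is given a record with time $t$ and a new alarm, or is erased if its value is zero.
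\end{enumerate}
One global sum per step counts the births. At the end of a batch all records are read and rewritten, and those that read as zero are erased. In particular, the Hamiltonian is explicit at the end of every iteration.

\subsection{Cost Model}

Work counts real arithmetic operations and operations on machine words. Traffic counts transmitted terms, each consisting of a word and a coefficient. The symbol $\Ot$ hides constants depending on $w$ and factors polylogarithmic in $n$, $M$, $T$ and $\|c\|/\eps$. All costs refer to dressing, and exclude the selection of entanglers and amplitudes.

\section{Results}

\subsection{Complexity and Scaling}

\begin{theorem}\label{thm:main}
The workflow returns the same Hamiltonian as direct dressing after every iteration. It has the following costs.
\begin{enumerate}
\item[(a)] It stores at most $3M$ records in total, and $\Ot(T)$ auxiliary data per node.
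\item[(b)] Its traffic is at most
\begin{equation}
4\sqrt{\mu\Delta\,M(M+B)\,T}+B .
\label{eq:traffic}
\end{equation}
\item[(c)] Its total work is
\begin{equation}
\Ot\Big(k^{\frac{3w}{2}+1}\big[\sqrt{\mu M(M+B)T}+IM+N_pT\big]\Big).
\label{eq:work}
\end{equation}
\item[(d)] Suppose words are assigned to nodes independently and uniformly at random, and the entanglers and amplitudes do not depend on the assignment. With probability at least $1-1/(MT)$, every node holds $\mathcal O(M/N_p+\log (MT))$ records. Moreover, the work of the busiest node, summed over all stages, obeys Eq.~\eqref{eq:work} divided by $N_p$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:main} contains the proof. The term $IM$ represents one pass per iteration, which a gradient screening of the Hamiltonian already makes. It is absent from Eq.~\eqref{eq:traffic}, so the traffic bound holds even when entanglers are chosen one at a time.

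Every message corresponds to a different term generated by direct dressing. For the same partition, the traffic therefore never exceeds that of sending all generated terms to their owners, as in Ref.~\cite{par}. With a bit-wise or linear partition, both rounds of messages remain pairwise.

\subsection{Molecular Hamiltonians}

Each entangler can add $w$ marks to a word, so one might expect $k$ to grow until Theorem~\ref{thm:main} becomes useless. The cutoff prevents this when the amplitudes are square summable.

\begin{theorem}\label{thm:marks}
Suppose the initial words have $k_0$ marks, and put $q=\max\{2,\ln(M(T+1))\}$. Then every retained word has at most
\begin{equation}
k_0+w\Big(\log_2\frac{\|c\|}{\eps}+3+306\,\mu\,\Theta\,q^{w}\Big)
\end{equation}
marks.
\end{theorem}

The proof is in Appendix~\ref{app:marks}. Only the sum of squares $\Theta$ enters, although $\sum_t|\sin\tau_t|$ can be as large as $\sqrt{\Theta T}$. Setting $k_0=4$ in Theorem~\ref{thm:marks} and substituting in Theorem~\ref{thm:main} gives the bound announced in the abstract.

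\begin{corollary}\label{cor:mol}
Let $\hat H$ be the Jordan--Wigner image of a two-body Hamiltonian, and let $\mu$ and $\Theta$ be at most polylogarithmic. Dressing can be carried out with traffic $\Ot(\sqrt{M(M+B)T})$ and work
\begin{equation}
\Ot\big(\sqrt{M(M+B)T}+IM+N_pT\big).
\end{equation}
If $B=\Ot(M)$, the square root is $\Ot(M\sqrt T)$.
\end{corollary}

The choice $M=\lfloor\|c\|^2/\eps^2\rfloor$ is always valid. For it, Eq.~\eqref{eq:B} gives $B=\Ot(M)$ automatically.

The condition on $\Theta$ has an energetic meaning. Suppose the reference is a basis state and each amplitude is chosen by exact one-dimensional minimization. The energy along entangler $t$ has the form
\begin{equation}
E+\eta_t\sin\tau+\tfrac12D_t(1-\cos\tau),
\end{equation}
where $\eta_t$ is the gradient and $D_t$ is the current energy of the flipped basis state relative to the reference. For $D_t>0$ the minimizer lowers the energy by
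\begin{equation}
\tfrac12D_t\big(1/\cos\tau_t-1\big)\ge\tfrac14D_t\sin^2\tau_t .
\end{equation}
If all $D_t\ge D>0$ and these decreases sum to $\delta E$, then $\Theta\le4\,\delta E/D$, however many steps are taken.

\subsection{Separation from Earlier Methods}

For every $a<b<c<d$, include in $\hat H$ the two-body word
\begin{equation}
\hat X_a\hat Z_{a+1}\cdots\hat Z_{b-1}\hat X_b\;\hat X_c\hat Z_{c+1}\cdots\hat Z_{d-1}\hat X_d
\end{equation}
with coefficient $2\eps$. In one iteration, apply every entangler $\hat Y_i\hat X_j\hat X_l\hat X_m$ with $i<j<l<m$, using amplitude $\tau=1/(16T)$. Here $M=T=\binom n4$, $k=w=4$ and $\mu=1$.

By induction, a coefficient changes by at most $6\eps\tau$ per step and stays in $[\eps,3\eps]$. All generated terms are below $\eps/2$, so $B=0$. A word and an entangler anticommute whenever $a<i<b<c<d<j<l<m$, which gives $\binom n8$ anticommuting pairs. Any method that visits all such pairs, including those of Refs.~\cite{par,orfi,miller}, needs $\Omega(n^8)$ operations. Theorem~\ref{thm:main} gives $\Ot(n^6)$ on one node.

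\subsection{Lower Bounds}

Call an algorithm \emph{pairwise} if it computes each coefficient produced by a merge from the two coefficients on the right of Eq.~\eqref{eq:step}, on a node that holds both. Coefficients are stored and transmitted individually, and each node holds at most $G$ at a time. Reordering, replication, migration, recomputation and any initial placement are allowed. Direct dressing and our workflow are pairwise. Algorithms that regroup the arithmetic, for example by fast matrix multiplication, are not.

\begin{theorem}\label{thm:lower}
Fix a positive multiple $d$ of four, and let $r\ge4$ be a power of two. There is an instance with $M=r^d$, $T=dr(r-1)/2$, $k=d$, $w=2$, $\mu=I=1$, $B=0$ and $\Theta<1$ with the following property. Every pairwise algorithm computes at least $Md(r-1)$ coefficients and, if $G\le M/4$, has traffic at least
\begin{equation}
\frac{M(r-1)}{4\log_2r}-N_pG .
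\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For total memory $N_pG=\mathcal O(M)$, these bounds are $\Omega(M\sqrt T)$ for work and $\Omega(M\sqrt T/\log T)$ for traffic. On these instances Eq.~\eqref{eq:traffic} is optimal up to one logarithm. Equation~\eqref{eq:work} is optimal up to polylogarithmic factors when $N_p\le M/\sqrt T$.

\section{Discussion}

Linear time per entangler is not the true cost of truncated dressing. Under the conditions of Corollary~\ref{cor:mol} with $B=\Ot(M)$, the amortized cost is about $M/\sqrt T$, and pairwise algorithms cannot improve this in general. A run with $I$ iterations can then absorb about $I^2$ entanglers at a cost comparable, up to polylogarithmic factors, to its $I$ screening passes. Since Jordan--Wigner strings are allowed in the entanglers, the result also covers Majorana propagation with gates of bounded degree and a coefficient cutoff.

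The overheads matter at present sizes. For $w=4$ and $k=8$ we have $\Delta=68224$. With $\mu=1$, the bound of Lemma~\ref{lem:duty} is informative only for epochs longer than this. For an epoch of $2.5\times10^6$ steps it guarantees that each word is on duty for less than $17\%$ of them. The overhead in Eq.~\eqref{eq:work} is much larger, and irregular memory access is unfavorable on GPUs. We have not implemented the algorithm and do not claim shorter wall times for the catalysts of Ref.~\cite{par}.

The saving in work requires many entanglers per iteration, and both savings vanish when $B$ approaches $MT$. For evenly supported operators and $T<n^2$, the bound $\mathcal O(MT/n)$ of Ref.~\cite{miller} is better than ours. Finally, reproducing direct dressing means reproducing its truncation error. Our results do not bound that error or reduce the number of terms needed for chemical accuracy.

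\appendix

\section{The Selection Rule}\label{app:duty}

\subsection{State of the Problem}

A merge must be detected by one of its two words. Always choosing the same side of a split could put one word on duty at every step. The score in Eq.~\eqref{eq:score} shifts the duty away from sets that occur often.

\subsection{Proof of Lemma~\ref{lem:duty}}

The sets $F(v)\cap F_t$ and $F(v+g_t)\cap F_t$ form a split of $F_t$. One of them is selected, which proves the first statement.

Write $\omega_a=\binom ka$. Let $T_u$ be the number of steps of the epoch with $|F_t|=u$. Fix a set $A$ of size $a\le u$ and put $b=u-a$. Suppose $A$ is selected at $\ell$ of these steps, with complementary parts $A'_1,\dots,A'_\ell$.

At the $j$th selection $\nu_u(A)\ge j$, so $\nu_u(A'_j)\ge j\omega_a/\omega_b$. This remains true for the final values of the counters. A given set appears at most $\mu$ times among the $A'_j$, because $A\cup A'_j$ is the flip set of the step. The final counters of all sets of size $b$ sum to $\binom ubT_u$. Therefore
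\begin{equation}
\frac{\omega_a}{\omega_b}\,\frac{\ell^2}{2}\le\sum_{j=1}^{\ell}\nu_u(A'_j)\le\mu\binom ua T_u .
\end{equation}
A flip set of size at most $k$ has at most $\omega_a$ subsets of size $a$. The number of duties of a word is thus at most
\begin{align}
&\sum_{u=1}^w\sqrt{2\mu T_u}\,\sum_{a=0}^u\sqrt{\binom ua\omega_a\omega_{u-a}}\nonumber\\
&\qquad\le\sum_{u=1}^w\sqrt{\mu T_u\,2^{u+1}\binom{2k}{u}}\le\sqrt{\mu\Delta T'} .
\end{align}
The first inequality uses Cauchy--Schwarz and $\sum_a\omega_a\omega_{u-a}=\binom{2k}u$. The second uses Cauchy--Schwarz and $\sum_uT_u=T'$. \qed

\section{Reading Records and Setting Alarms}\label{app:table}

\subsection{State of the Problem}

Deferring the cosines saves work only if Eq.~\eqref{eq:read} and the next alarm can be found without inspecting every entangler.

We represent a word by listing, with their letters, the first qubit, the flips, and the qubits whose letter differs from the preceding one. This representation is unique and supplies $\mathcal O(k)$ marks. Products and signs take $\mathcal O(k)$ operations. Records and counters are kept in balanced search trees.

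\subsection{Construction of the Tables}

\begin{lemma}\label{lem:table}
For a batch of $m$ entanglers, tables can be built in $\Ot(m)$ time and space that allow a record to be read, and its alarm computed, in $\Ot(k^{w+1})$ time.
\end{lemma}

\begin{proof}
For each selected set, store the sorted list of steps at which it is selected. The next duty of $v$ is found by searching the lists of the $\mathcal O(k^w)$ subsets of $F(v)$ of size at most $w$.

Describe an entangler by its marks $j_1<\dots<j_u$, with $u\le w$, and its \emph{type}, the sequence of letters on and between its marks. The number of types depends only on $w$. The marks of $v$ cut the qubits into $\mathcal O(k)$ intervals, counting each mark as an interval.

Two words anticommute when they carry different nonidentity letters on an odd number of qubits. Every such qubit is a flip of one of them, and hence a mark of one of them. The intervals containing $j_1,\dots,j_u$ determine the letters of $v$ at the entangler's marks. Together with the type, they also determine the entangler's letters at the marks of $v$. Consequently, the entanglers of one type that anticommute with $v$ are those whose points $(j_1,\dots,j_u)$ lie in a union of $\mathcal O(k^u)$ disjoint boxes. These boxes can be listed in $\mathcal O(k^{u+1})$ time.

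Each box is a disjoint union of $\mathcal O(\log^un)$ products of dyadic intervals. Each point lies in $\mathcal O(\log^un)$ such products. For every type and every nonempty product, store its entanglers in time order at the leaves of a balanced tree. At each vertex store the product of $\cos\tau_t$ and the maximum of $|\sin\tau_t|$ over the leaves below.

One tree yields, in $\mathcal O(\log m)$ operations, the product of cosines over any time interval. It also yields the first step after $s$ with $|\sin\tau_t|\ge\eps/|a|$. Multiplying the former over the relevant trees gives $\Lambda_v(s,t)$. Minimizing the latter gives the first step satisfying alarm condition (ii).
\end{proof}

\section{Analysis of the Workflow}\label{app:main}

\subsection{Correctness}

Assume that reading at time $t-1$ returns $c_v^{(t-1)}$ for every $v$, and that no alarm is earlier than $t$. Both statements hold at the start of a batch. A record that satisfies (i) or (ii) at step $t$ then has alarm exactly $t$. Its stored value satisfies $|a|\ge|c_v^{(t-1)}|$.

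Commuting words are clearly treated correctly. Since $|\cos\tau_t|\le1$,
\begin{equation}
[x\cos\tau_t]_\eps=\big[[x]_\eps\cos\tau_t\big]_\eps .
\end{equation}
So an anticommuting word that is not rewritten reads, at time $t$, as Eq.~\eqref{eq:step} with the partner's coefficient set to zero. Consider a pair of anticommuting partners.

\emph{Both are retained.} By Lemma~\ref{lem:duty}, one is on duty and sends in stage 1. The other sends in stage 1 if it is on duty, and replies in stage 2 otherwise. Both evaluate Eq.~\eqref{eq:step} with the correct inputs.

\emph{Only $v$ is retained.} Its partner sends nothing, so $v$ obtains the correct value whether or not it is rewritten. If $|c_v^{(t-1)}\sin\tau_t|\ge\eps$, then (ii) holds, $v$ sends in stage 1 or 2, and the partner is created correctly. Otherwise the partner's correct value is zero, which it obtains with or without a message.

\emph{Neither is retained.} No message is sent, and both continue to read as zero.

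All records with alarm $t$ are erased or given later alarms. This completes the induction.

\subsection{Memory and Communication}

An epoch starts with at most $M$ records, and a new record requires a birth. Fewer than $M$ births precede the last step of the epoch, and that step adds at most $M$. At most $3M$ records are therefore present at any time. The counters and tables take $\Ot(T)$ space per node, which proves (a).

Let $Y$ count the pairs $(t,v)$ such that $v$ is on duty and has a record at the start of step $t$. At most $2M$ distinct words contribute within an epoch. There are at most $1+B/M$ epochs, with lengths $T_j$ summing to $T$. Lemma~\ref{lem:duty} and Cauchy--Schwarz give
\begin{equation}
Y\le2M\sum_j\sqrt{\mu\Delta T_j}\le2\sqrt{\mu\Delta M(M+B)T}.
\label{eq:Y}
\end{equation}
Stage 1 sends at most $Y$ messages, and stage 2 sends at most $Y$ replies. Any other sender in stage 2 is not on duty and has received nothing. Its partner is on duty by Lemma~\ref{lem:duty}, and would have sent a message had it been retained. Such a sender is therefore counted by $B$. The traffic is at most $2Y+B$, which proves (b).

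\subsection{Work}

By Lemma~\ref{lem:table}, handling a word costs $\Ot(k^{w+1})$. Words on duty and recipients of messages account for at most $3Y+B$ occasions.

On any other occasion, $v$ is read because of (ii), is not on duty, and receives nothing. As above, its partner is not retained. If $|c_v^{(t-1)}|\ge|a|/2$, the occasion is counted by $B$. Otherwise the record is erased or its stored modulus is at least halved.

Stored moduli lie in $[\eps,\|c\|]$. A record is created, or its modulus raised, only at initialization or on receipt of a message. At most $1+\log_2(\|c\|/\eps)$ halvings and erasures can occur between such events. Their total number is therefore $\Ot(M+Y+B)$.

A batch ends with its iteration, at its length limit, or with its epoch. There are thus at most $I+N_pT/M+B/M$ batches. Each costs $\Ot(k^{w+1}M)$ for the passes over the records and the tables on all nodes. The global sums cost $\mathcal O(N_pT)$. The total work is
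\begin{equation}
\Ot\big(k^{w+1}[Y+B+IM+N_pT]\big).
\end{equation}
Equation~\eqref{eq:Y}, $\Delta=\mathcal O(k^w)$ and $B\le\sqrt{BMT}$ now give (c).

\subsection{Load Balancing}

The sets of words stored or handled in each stage do not depend on their owners. For a fixed set of $x$ words, Bernstein's inequality shows that a given node owns more than $2x/N_p+3\lambda$ of them with probability at most $e^{-\lambda}$. There are $\mathcal O(T)$ such sets, including those of the passes, and $N_p\le M$ nodes. Take $\lambda$ to be a sufficiently large multiple of $\log(2MT)$ and apply a union bound.

The additive terms $3\lambda$ contribute $\Ot(k^{w+1}T)$ work along the run. Each node spends $\Ot(M/N_p)$ per batch on its tables. Both contributions lie within Eq.~\eqref{eq:work} divided by $N_p$, which proves (d). \qed

\section{Growth of Retained Words}\label{app:marks}

\subsection{State of the Problem}

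A retained word may collect contributions along many paths, so a bound on each path does not suffice. We instead use the fact that all paths stay in the set $U=\bigcup_tS_t$, whose size is at most $e^q$.

Let $O_t$ be the symmetric matrix on $\mathbb R^U$ with entry $|\sin\tau_t|$ at $(v,v')$ if $v+v'=g_t$, and zero otherwise. It is a multiple of a partial permutation matrix, so $\|O_t\|\le1$.

\subsection{A Norm Bound}

We use Bonami's inequality \cite{bonami,odonnell}: a real polynomial $p$ of degree at most $w$ in independent uniform signs satisfies $\|p\|_q\le(q-1)^{w/2}\|p\|_2$ for $q\ge2$. Its application to small sets follows a standard argument \cite{kkl}.

\begin{lemma}\label{lem:norm}
For every set $J$ of steps,
\begin{equation}
\Big\|\sum_{t\in J}O_t\Big\|\le e\,q^{w/2}\Big(\mu\sum_{t\in J}\sin^2\tau_t\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in\mathbb R^U$ be a unit vector, extended by zero. Identify flip sets with elements of $\mathbb F_2^n$, and define
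\begin{align}
\phi(x)&=\Big(\sum_{F(v)=x}f(v)^2\Big)^{1/2},\\
\Phi(y)&=\sum_x\phi(x)(-1)^{x\cdot y},\\
p(y)&=\sum_{t\in J}|\sin\tau_t|\,(-1)^{F_t\cdot y}.
\end{align}
For uniform $y\in\mathbb F_2^n$ we have $\mathbb E\,\Phi^2=1$. Since $\phi$ has at most $|U|$ nonzero values, $\Phi^2\le|U|$. Cauchy--Schwarz within each flip set gives
\begin{align}
\Big|\sum_{t\in J}\langle f,O_tf\rangle\Big|
&\le\sum_{t\in J}|\sin\tau_t|\sum_x\phi(x)\phi(x+F_t)\nonumber\\
&=\mathbb E\,[p\,\Phi^2].
\end{align}
Jensen's inequality for the probability density $\Phi^2$ bounds this by
\begin{equation}
\big(\mathbb E\,|p|^q\Phi^2\big)^{1/q}\le|U|^{1/q}\|p\|_q\le e\,q^{w/2}\|p\|_2 .
\end{equation}
Each flip set occurs at most $\mu$ times, so $\|p\|_2^2\le\mu\sum_{t\in J}\sin^2\tau_t$. The matrix is symmetric, so the bound on its quadratic form bounds its norm.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:marks}}

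For $v\in U$, let $\rho(v)$ be the least number of entanglers that must be added to a word of $S_0$ to obtain $v$. Then $v$ has $k_0+w\rho(v)$ marks. Also $\rho(v)\le\rho(v+g_t)+1$ whenever both words lie in $U$. Put $f_t(v)=2^{\rho(v)}|c_v^{(t)}|$. Equation~\eqref{eq:step} gives the entrywise inequality
\begin{equation}
f_t\le(1+2O_t)f_{t-1},\qquad\|f_0\|=\|c\| .
\end{equation}
Deleting further terms preserves this inequality.

Set $\theta=(16e^2\mu q^w)^{-1}$. Divide the steps into consecutive groups, closing a group at the first step where its sum of $\sin^2\tau_t$ exceeds $\theta$. There are at most $1+\Theta/\theta$ groups.

Let $O$ be the sum of the $O_t$ in a group, omitting its last step. Lemma~\ref{lem:norm} gives $\|O\|\le1/4$. All entries are nonnegative, so any partial ordered product of the corresponding factors $1+2O_t$ is entrywise at most $\sum_{j\ge0}(2O)^j$. Its norm is therefore at most $2$. The last step contributes a factor of at most $3$. For any $v\in S_t$ we conclude that
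\begin{equation}
2^{\rho(v)}\eps\le\|f_t\|\le6^{1+\Theta/\theta}\|c\| .
\end{equation}
Taking logarithms and using $\log_26<3$ and $16e^2\log_26<306$ proves the theorem. \qed

\section{Lower Bounds for Pairwise Dressing}\label{app:lower}

\subsection{The Instance}

Take $d$ blocks of $r$ qubits, and label the qubits of each block by the field $\mathbb F_r$. Let $\gamma_j=\hat Z_1\cdots\hat Z_{j-1}\hat X_j$. The Hamiltonian consists of the $M=r^d$ words obtained, up to sign, by multiplying one $\gamma_j$ from each block. All coefficients are $1$, and $\eps=1/2$. We identify these words with $\mathbb F_r^d\cong\mathbb F_2^m$, where $m=d\log_2r$.

For $j<l$ in the same block, the entangler $i\gamma_j\gamma_l=\hat Y_j\hat Z\cdots\hat Z\hat X_l$ has two marks. It anticommutes with exactly those words that contain one of $\gamma_j,\gamma_l$, and multiplication exchanges the two operators. Every anticommuting word therefore takes part in a merge, and $B=0$.

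Let $\xi$ generate $\mathbb F_r^\times$. For $h=0,\dots,r-2$, and for each block in turn, apply the $r/2$ entanglers whose two labels differ by $\xi^h$. Call this set of steps a \emph{layer}. There are $L=d(r-1)$ layers, and every pair within a block is used once.

Give all entanglers the amplitude $\tau=1/(8L)$. Then $\Theta\le T\tau^2<1$. By induction each coefficient changes by at most $3\tau$ per layer and stays in $[5/8,11/8]$, so nothing is truncated.

Layer $\ell$ merges each $v$ with $v+e_\ell$, where $e_\ell$ equals $\xi^h$ in one block and zero elsewhere. Any $\log_2r$ consecutive powers of $\xi$ form a basis of $\mathbb F_r$ over $\mathbb F_2$. Hence any $m$ consecutive vectors $e_\ell$ form a basis of $\mathbb F_2^m$.

The computation is a graph with vertices $(v,\ell)$ for $0\le\ell\le L$. For $\ell\ge1$, the parents of $(v,\ell)$ are $(v,\ell-1)$ and $(v+e_\ell,\ell-1)$. A pairwise algorithm computes all $ML$ vertices with $\ell\ge1$. This is the work bound of Theorem~\ref{thm:lower}.

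\subsection{Communication}

We use the segment method of Hong and Kung \cite{hk}, in its distributed form \cite{itt}. It requires a bound on what a node can compute from a limited set of values.

\begin{lemma}\label{lem:closure}
From a set $\mathcal D$ of at most $M/2$ vertices, at most $2m|\mathcal D|$ vertices can be obtained by repeatedly computing a vertex from its two parents.
\end{lemma}

\begin{proof}
Let $\mathcal C\supseteq\mathcal D$ be the set of obtainable vertices. Write $\mathcal C_\ell$ and $\mathcal D_\ell$ for the parts of these sets in layer $\ell$. From a vertex, walk backward by choosing a parent uniformly at each layer. A walk started in $\mathcal C$ stays in $\mathcal C$ until it meets $\mathcal D$, which it does by layer $0$.

The transition matrices are doubly stochastic. Thus the probabilities of visiting a given vertex, summed over all starting points in one layer, total at most one. It follows that $|\mathcal C_\ell|\le\sum_{j\le\ell}|\mathcal D_j|\le M/2$.

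Now let $\ell\ge m$. After $m$ moves a walk from layer $\ell$ is uniform on layer $\ell-m$, by the basis property. It lies in $\mathcal C_{\ell-m}$ with probability at most $1/2$. A walk from $\mathcal C_\ell$ therefore meets $\mathcal D$ in layers $\ell-m+1,\dots,\ell$ with probability at least $1/2$. Summing over starting points gives
\begin{equation}
|\mathcal C_\ell|\le2\sum_{\ell-m<j\le\ell}|\mathcal D_j| .
\end{equation}
For $\ell<m$ the same inequality follows from the preceding paragraph. Summing over $\ell$ proves the lemma.
\end{proof}

Let the total traffic be $R$. Cut the history of each node after every $G$th value it receives. This produces at most $R/G+N_p$ segments. Everything computed in a segment is obtained from at most $2G\le M/2$ values, namely those held at its start and those received during it. By Lemma~\ref{lem:closure}, a segment computes at most $4mG$ distinct vertices. Hence
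\begin{equation}
ML\le4mG\,(R/G+N_p).
\end{equation}
Since $L/m=(r-1)/\log_2r$, this is the traffic bound of Theorem~\ref{thm:lower}. \qed

\end{document}
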